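\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Morse--Smale symplectic circle actions]{Morse--Smale symplectic circle actions with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symplectic circle action on a compact connected $2n$-manifold, with a non-empty finite fixed point set. Suppose that the gradient flow of some invariant metric is Morse--Smale at the points with non-trivial stabilizer. We prove that the action is Hamiltonian and that $b_{2j}\le (j-1)!\binom nj$ for $1\le j\le n$, whatever the weights are. If $2n\le 10$, or if no three weights at a fixed point have a common factor, we obtain the sharp bound $b_{2j}\le\binom nj$. For these actions, this answers the question of Konstantis, Sabatini and Zoller on the boundedness of the Euler characteristic, with no monotonicity assumption. For an arbitrary Hamiltonian action with isolated fixed points, we show that the Euler characteristic is comparable, with a constant depending only on $n$, to an explicit count of failures of transversality.
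\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives upper bounds for the number of fixed points of a symplectic circle action. Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension $2n>0$, and the circle acts effectively and symplectically with a non-empty finite set of fixed points. The number of fixed points is the Euler characteristic $\chi(M)$.

When the action is semi-free, Tolman and Weitsman \cite{TW} prove that it is Hamiltonian and that $b_{2j}(M)=\binom nj$. Both conclusions fail for general weights. Tolman \cite{T} constructs a non-Hamiltonian action on a 6-manifold with 32 fixed points, and equivariant blow-ups give Hamiltonian actions on 4-manifolds with arbitrarily many fixed points. Godinho \cite{G} and Jang \cite{J1} show that the action is Hamiltonian for certain further families of weights. As for the number of fixed points, the boundedness of Fano manifolds suggests the following question. Here \emph{positive monotone} means that $c_1(M)=[\omega]$.

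\begin{question}[{\cite[Question (D)]{KSZ}}]\label{q}
Is the Euler characteristic of a compact positive monotone Hamiltonian $T$-space with isolated fixed points bounded in terms of the dimension?
\end{question}

A generic circle in the torus $T$ has the same fixed points as $T$, so this is a question about circle actions. Godinho, von Heymann and Sabatini \cite{GHS} obtain restrictions on the Betti numbers in the presence of a toric 1-skeleton. Konstantis, Sabatini and Zoller \cite{KSZ} prove finiteness theorems for GKM$_3$ actions in which $\chi(M)$ is a parameter. They can remove this parameter when the even Betti numbers are unimodal and the index is large. Inequalities among the Betti numbers, valid for all Hamiltonian actions with isolated fixed points, are proved by Cho \cite{C}.

We impose a condition on the gradient flow, and none on the size of the weights or on $[\omega]$. Let $X$ generate the action. The closed form $-\iota_X\omega$ is locally the differential of a moment map, and an invariant Riemannian metric turns it into a vector field $V$. The zeros of $V$ are the fixed points, and they are hyperbolic. Write $W^u(p)$ and $W^s(p)$ for the unstable and stable manifolds of a fixed point $p$.

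\begin{definition}
The action is \emph{transverse} if there is an invariant metric such that, for all fixed points $p$ and $q$, the manifolds $W^u(p)$ and $W^s(q)$ are transverse at every common point with non-trivial stabilizer.
\end{definition}

Semi-free actions are transverse. So is every action with an invariant Morse--Smale metric. For Hamiltonian actions, the Morse--Smale (or Palais--Smale) condition is a standard hypothesis in generalizations of Schubert calculus; see \cite{GT}, \cite{K}. Our main result extends the theorem of Tolman and Weitsman to all transverse actions, with an inequality in place of their equality.

\begin{theorem}\label{t1}
A transverse action is Hamiltonian, and
\[
b_{2j}(M)\le (j-1)!\binom nj \qquad\text{for } 1\le j\le n.
\]
In particular,
\[
n+1\le\chi(M)\le 2+2\sum_{j=1}^{\lfloor n/2\rfloor}(j-1)!\binom nj .
\]
\end{theorem}

The bounds for $b_2$ and $b_4$ are attained by $(S^2)^n$. In two cases we obtain the sharp bound in every degree.

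\begin{theorem}\label{t2}
Let the action be transverse, and suppose that one of the following holds:
\begin{enumerate}[(1)]
\item $\dim M\le 10$.
\item No three weights at a fixed point have a common divisor greater than 1.
\end{enumerate}
Then $b_{2j}(M)\le\binom nj$ for all $j$, and $\chi(M)\le 2^n$.
\end{theorem}

Our method also applies to actions that are not transverse. Call an isotropy submanifold \emph{irregular} if, inside some larger isotropy submanifold (possibly $M$), it has more negative normal weights at its minimum than at another of its fixed points. The precise statement is Definition \ref{dreg}. A transverse action has no irregular isotropy submanifold.

\begin{theorem}\label{t3}
Let the action be Hamiltonian, and let $r$ be the number of fixed points that are minima of irregular isotropy submanifolds. Then
\[
r+1\le\chi(M)\le 2(r+1)\sum_{i=0}^{\lfloor n/2\rfloor}\frac{n!}{(n-i)!}.
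\]
\end{theorem}

Theorem \ref{t1} answers Question \ref{q} for transverse actions. We do not settle the question in general: Theorem \ref{t3} only shows that it is equivalent to bounding $r$ for positive monotone manifolds. We also do not know whether the factor $(j-1)!$ in Theorem \ref{t1} can always be removed.

The proofs use a directed multigraph whose edges pair each weight $w$ with a weight $-w$. Multigraphs of this kind appear in \cite{GS} and \cite{JT}, and we use the pairing rule of Jang \cite[Section 3]{J2}. The new step is a bound on distances in this graph: for a transverse action, a fixed point of Morse index $2j$ can be reached from the minimum in at most $j$ steps. This holds even though a single edge is only known to raise the index inside its own isotropy submanifold.

Section 2 collects background and examples, and Section 3 constructs the multigraph. In Section 4, we turn transversality into a condition on weights and show that this condition forces the action to be Hamiltonian. Distances in the multigraph are bounded in Section 5. The three theorems are proved in Section 6.

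\section{Background and Notation}

Near a fixed point $p$ there are equivariant complex Darboux coordinates in which the action has non-zero integer \emph{weights} $w_p^1,\dots,w_p^n$ and a local moment map is $\frac12\sum_i w_p^i|z_i|^2$. Let $n_p$ be the number of negative weights at $p$, and let $N^j$ be the number of fixed points with $n_p=j$. Let $N_p(w)$ be the multiplicity of $w$ among the weights at $p$.

An \emph{isotropy submanifold} is a connected component $Z$ of $M^{\Z_w}$, for some $w\ge1$, that contains a fixed point of the circle. Thus $M$ is one, with $w=1$. Each $Z$ is a compact invariant symplectic submanifold, and its weights at a fixed point $p\in Z$ are the weights at $p$ that are divisible by $w$. We write $n_p^Z$ for the number of these that are negative. We call $Z$ \emph{Hamiltonian} if the action on $Z$ is Hamiltonian.

We use three known results. In the first two, the action need not be effective.

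\begin{theorem}[\cite{M}; see also \cite{TW}]\label{tmc}
Let the circle act symplectically on a compact connected symplectic manifold with isolated fixed points. If some fixed point has no negative weight, then the action is Hamiltonian.
\end{theorem}

\begin{theorem}[\cite{A}, \cite{F}]\label{tmorse}
Let the circle act on a compact connected symplectic $2n$-manifold in a Hamiltonian way, with isolated fixed points. Then the moment map is a perfect Morse function, with index $2n_p$ at $p$. In particular, $N^j=b_{2j}=N^{n-j}\ge1$ for $0\le j\le n$. The minimum is the only fixed point with $n_p=0$, and the maximum is the only one with $n_p=n$.
\end{theorem}

For a Hamiltonian isotropy submanifold $Z$, we denote its minimum by $m(Z)$ and its maximum by $m'(Z)$.

\begin{theorem}[\cite{HT}, \cite{L}]\label{trigid}
Let the circle act on a compact almost complex manifold with isolated fixed points, preserving the almost complex structure. Then the rational function
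\[
\sum_{p}\prod_{i}\frac{1+yt^{w_p^i}}{1-t^{w_p^i}}
\]
does not depend on $t$.
\end{theorem}

\begin{definition}\label{dreg}
A Hamiltonian isotropy submanifold $Y$ is \emph{regular} if
\begin{equation}\label{ereg}
n^Z_{m(Y)}\le n_q^Z-n_q^Y
\end{equation}
for every isotropy submanifold $Z\supseteq Y$ and every fixed point $q\in Y$. Otherwise $Y$ is \emph{irregular}.
\end{definition}

The right side of \eqref{ereg} counts the negative weights at $q$ of the normal bundle of $Y$ in $Z$. The left side is the same count at $m(Y)$. A point is regular, and so is $M$ when the action is Hamiltonian.

\begin{example}
Rotate the factors of $(S^2)^n$ at arbitrary non-zero integer speeds with greatest common divisor 1. The product of round metrics is Morse--Smale, and $b_{2j}=\binom nj$. Hence Theorem \ref{t2} is sharp. A generic circle in the maximal torus also acts transversely on a flag manifold, because Schubert cells are transverse to opposite Schubert cells.
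\end{example}

\begin{example}
Start with the action on $\mathbb{CP}^2$ with weights $\{1,2\}$, $\{-1,1\}$, $\{-2,-1\}$. An equivariant blow-up replaces a fixed point with weights $\{-a,b\}$, where $a,b>0$, by two fixed points with weights $\{-a,a+b\}$ and $\{-a-b,b\}$. Repeating this makes $\chi$ arbitrarily large. The exceptional sphere is fixed by $\Z_{a+b}$. Its normal weight is $-a$ at its minimum and $b$ at its maximum, so it is irregular.
\end{example}

\begin{example}
In Tolman's non-Hamiltonian action \cite{T}, the weights at each fixed point are $\{2,-1,-1\}$ or $\{-2,1,1\}$. A component of $M^{\Z_2}$ through a fixed point is a sphere with two negative normal weights at its minimum and none at its maximum. It is therefore irregular.
\end{example}

\section{The Multigraph}

The next lemma is Jang's lemma on the smallest weight \cite{J1}, applied to an isotropy submanifold as in \cite[Section 3]{J2}. We include its short proof.

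\begin{lemma}\label{lpair}
Let $w\ge1$, and let $Z$ be a component of $M^{\Z_w}$ that contains a fixed point. For every integer $i$,
\[
\sum_{p\in Z,\; n_p^Z=i}N_p(w)=\sum_{q\in Z,\; n_q^Z=i+1}N_q(-w),
\]
where the sums run over fixed points.
\end{lemma}

\begin{proof}
Give $Z$ an invariant compatible almost complex structure. For $v>0$, expansion at $t=0$ gives
\begin{align*}
\frac{1+yt^{v}}{1-t^{v}}&=1+(1+y)t^v+O(t^{2v}),\\
\frac{1+yt^{-v}}{1-t^{-v}}&=-y\left(1+(1+y^{-1})t^v+O(t^{2v})\right).
\end{align*}
All weights of $Z$ are multiples of $w$. So the coefficient of $t^w$ in the function of Theorem \ref{trigid}, for $Z$, is
\[
(1+y)\sum_{p\in Z}\left((-y)^{n_p^Z}N_p(w)-(-y)^{n_p^Z-1}N_p(-w)\right).
\]
This vanishes. Divide by $1+y$ and take the coefficient of $(-y)^i$.
\end{proof}

\begin{lemma}\label{lgraph}
There is a directed multigraph $\Gamma$, with the fixed points as vertices and with edges labelled by positive integers, that has the following properties:
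\begin{enumerate}[(1)]
\item The positive weights at $p$ are the labels of the edges leaving $p$. The negative weights at $p$ are the negatives of the labels of the edges entering $p$. In particular, $n-n_p$ edges leave $p$ and $n_p$ edges enter it.
\item If an edge from $p$ to $q$ has label $w$, then $p$ and $q$ lie in the same component $Z$ of $M^{\Z_w}$, and $n_q^Z=n_p^Z+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w$, $Z$ and $i$, choose a bijection between the occurrences of $w$ and of $-w$ counted on the two sides of Lemma \ref{lpair}. For each matched pair, draw an edge with label $w$ from the point carrying $w$ to the point carrying $-w$. Every occurrence of a weight is used exactly once.
\end{proof}

We fix such a multigraph $\Gamma$. A \emph{path} always means a directed path in $\Gamma$, possibly of length zero.

\section{Transversality and the Hamiltonian Property}

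First, we show that transversality controls the signs of the normal weights.

\begin{lemma}\label{ltrans}
Let the action be transverse. Let $Y\subsetneq Z$ be isotropy submanifolds, with $Y$ Hamiltonian. For a fixed point $q\in Y$, put $\nu(q)=n_q^Z-n_q^Y$. Then
\[
\nu(m(Y))\le\nu(q)\le\nu(m'(Y)).
\]
In particular, a transverse action has no irregular isotropy submanifold.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $M^{H}$ and $Y$ a component of $M^{H'}$, where $H$ and $H'$ are finite subgroups of the circle. Let $G$ be the subgroup that they generate. Since $Y\subseteq M^G\subseteq M^{H'}$, the manifold $Y$ is also a component of $M^G$. Since $Y\ne M$, the group $G$ is non-trivial.

For a real representation $U$ of $G$, put
\[
d(U)=\dim U^H-\dim U^G .
\]
This is the dimension of a sum of isotypic components of $U$. It is therefore additive, and it does not increase on passing to a quotient. At every $x\in Y$ we have $d(T_xM)=2k$, where $2k=\dim Z-\dim Y$.

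Use a metric as in the definition of transversality. At a fixed point $q$, the space $T_qW^s(q)$ is a maximal subspace on which the Hessian of a local moment map is negative definite, and it is invariant. Projecting along the positive weight spaces identifies it equivariantly with the sum of the negative weight spaces. In the same way, $T_qW^u(q)$ is isomorphic to the sum of the positive weight spaces. Hence, for $q\in Y$,
\[
d(T_qW^s(q))=2\nu(q),\qquad d(T_qW^u(q))=2k-2\nu(q).
\]

The field $V$ is invariant, so it is tangent to $Y$. Let $x$ lie on a non-constant trajectory in $Y$ from a fixed point $p$ to a fixed point $q$. The trajectory together with $q$ is a connected set of $G$-fixed points of the manifold $W^s(q)$. So $T_xW^s(q)\cong T_qW^s(q)$ as representations of $G$. Similarly, $T_xW^u(p)\cong T_pW^u(p)$. The stabilizer of $x$ contains $G$, so transversality says that the equivariant map
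\[
T_xW^u(p)\oplus T_xW^s(q)\longrightarrow T_xM
\]
is onto. Applying $d$ gives $2k-2\nu(p)+2\nu(q)\ge 2k$, that is, $\nu(p)\le\nu(q)$.

On $Y$, the field $V$ is the gradient of a moment map. If a fixed point $q\in Y$ is not $m(Y)$, then $n_q^Y>0$ by Theorem \ref{tmorse}. Thus $q$ is the end of a trajectory in $Y$ that comes from a fixed point with smaller moment value. Repeating this, we join $m(Y)$ to $q$ by a finite chain of trajectories in $Y$. Likewise, we join $q$ to $m'(Y)$. Both inequalities follow.

Since $n^Y_{m(Y)}=0$, the first inequality is \eqref{ereg}. When $Z=Y$, both sides of \eqref{ereg} are zero. This proves the last statement.
\end{proof}

The following observation is used twice. Let $Z$ be a component of $M^{\Z_v}$, and let $-w$ be a negative weight of $Z$ at a fixed point $q$. Let $Y$ be the component of $M^{\Z_w}$ through $q$. Since $v$ divides $w$, we have $Y\subseteq Z$. Moreover, $n_q^Y\ge1$. There are two possibilities:
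\begin{enumerate}[(a)]
\item $Y=Z$. Then Lemma \ref{lgraph} gives an edge from a fixed point $p\in Z$ to $q$, with $n_p^Z=n_q^Z-1$.
\item $\dim Y<\dim Z$.
\end{enumerate}

\begin{lemma}\label{lham}
If there is no irregular isotropy submanifold, then the action is Hamiltonian.
\end{lemma}

\begin{proof}
We show by induction on the dimension that every isotropy submanifold $Z$ is Hamiltonian. Choose a fixed point $q\in Z$ for which $n_q^Z$ is least. By Theorem \ref{tmc}, it is enough to show that $n_q^Z=0$.

Suppose not. Choose a negative weight of $Z$ at $q$, and form $Y$ as above. Case (a) contradicts the choice of $q$. In case (b), $Y$ is Hamiltonian by induction, and hence regular by assumption. Then
\[
n^Z_{m(Y)}\le n_q^Z-n_q^Y<n_q^Z,
\]
which again contradicts the choice of $q$.
\end{proof}

\section{Distances in the Multigraph}

In this section the action is Hamiltonian, so every isotropy submanifold is Hamiltonian. Let $R$ be the set of minima of irregular isotropy submanifolds.

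\begin{lemma}\label{lpath}
Let $Z$ be an isotropy submanifold and $q\in Z$ a fixed point. Then there is a path of length at most $n_q^Z$ from a point of $R\cup\{m(Z)\}$ to $q$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$ and, for a given $Z$, on $n_q^Z$. If $n_q^Z=0$, then $q=m(Z)$ and we take the path of length zero. Otherwise, choose a negative weight of $Z$ at $q$ and form $Y$ as in Section 4.

First, suppose that case (a) holds. By induction, a path of length at most $n_q^Z-1$ leads from $R\cup\{m(Z)\}$ to $p$. We add the edge from $p$ to $q$.

Second, suppose that case (b) holds. By induction on the dimension, a path $\gamma$ of length at most $n_q^Y$ leads from $R\cup\{m(Y)\}$ to $q$. If $\gamma$ starts in $R$, we are done, because $n_q^Y\le n_q^Z$. If not, then $\gamma$ starts at $m(Y)$ and $m(Y)\notin R$. Therefore $Y$ is regular, and
\[
n^Z_{m(Y)}\le n_q^Z-n_q^Y<n_q^Z .
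\]
By induction on $n_q^Z$, a path of length at most $n_q^Z-n_q^Y$ leads from $R\cup\{m(Z)\}$ to $m(Y)$. Following it by $\gamma$ gives the required path.
\end{proof}

For a fixed point $q$, let $\delta(q)$ be the least length of a path from $R\cup\{m(M)\}$ to $q$. Lemma \ref{lpath}, with $Z=M$, gives
\begin{equation}\label{edelta}
\delta(q)\le n_q .
\end{equation}
Let $s_i$ be the number of fixed points with $\delta=i$, and put $P_i=n!/(n-i)!$ for $0\le i\le n$.

\begin{lemma}\label{lsphere}
We have $s_i\le(|R|+1)P_i$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Clearly $s_0\le|R|+1$. By \eqref{edelta}, at most $n-i$ edges leave a vertex with $\delta=i$. Each vertex with $\delta=i+1$ is the end of such an edge. Hence $s_{i+1}\le(n-i)s_i$.
\end{proof}

When $R$ is empty, we can control every edge that enters a given vertex.

\begin{lemma}\label{ledge}
Suppose that $R=\emptyset$. If there is an edge from $p$ to $q$, then $\delta(p)\le n_q-1$.
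\end{lemma}

\begin{proof}
Let $w$ be the label of the edge, and let $Y$ be the component of $M^{\Z_w}$ that contains $p$ and $q$. By Lemma \ref{lpath}, there is a path from $m(Y)$ to $p$ of length at most $n_p^Y=n_q^Y-1$. By \eqref{edelta}, and by \eqref{ereg} with $Z=M$,
\[
\delta(m(Y))\le n_{m(Y)}\le n_q-n_q^Y .
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lcount}
If $R=\emptyset$, then $jN^j\le P_j$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
Let $A$ be the set of fixed points with $\delta\le j-1$, and let $A'=A\setminus\{m(M)\}$. The number of edges that start in $A$ is
\[
n+\sum_{p\in A'}(n-n_p).
\]
By Lemma \ref{ledge}, these include all $j$ edges entering each vertex with $n_q=j$. They also include at least one edge entering each $p\in A'$, namely the last edge of a shortest path to $p$. For $p\in A'$, put $\varepsilon_p=1$ if $n_p\ne j$, and $\varepsilon_p=0$ if $n_p=j$. Then
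\[
jN^j\le n+\sum_{p\in A'}(n-n_p-\varepsilon_p).
\]

We claim that $n_p+\varepsilon_p\ge\delta(p)+1$ for $p\in A'$. If $n_p\ne j$, this follows from \eqref{edelta}. If $n_p=j$, it follows from $\delta(p)\le j-1$. Using Lemma \ref{lsphere} and $(n-i)P_i=P_{i+1}$, we get
\[
jN^j\le n+\sum_{i=1}^{j-1}(n-i-1)s_i\le P_1+\sum_{i=1}^{j-1}(P_{i+1}-P_i)=P_j. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{ltrans}, there is no irregular isotropy submanifold. By Lemma \ref{lham}, the action is Hamiltonian. Theorem \ref{tmorse} and Lemma \ref{lcount} give
\[
b_{2j}(M)=N^j\le \frac{P_j}{j}=(j-1)!\binom nj .
\]
The bounds on $\chi(M)=\sum_jN^j$ follow from $N^0=1$ and $N^j=N^{n-j}\ge1$.
\end{proof}

This proof uses transversality only through Lemma \ref{ltrans}. So Theorem \ref{t1} holds for every action without irregular isotropy submanifolds.

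\begin{proof}[Proof of Theorem \ref{t2}]
The action is Hamiltonian by Theorem \ref{t1}. Since $N^j=N^{n-j}$ and $N^0=1$, it is enough to prove $N^j\le\binom nj$ for $1\le j\le n/2$.

First, suppose that (1) holds. Then $j\le2$, so $(j-1)!=1$, and Theorem \ref{t1} applies.

Second, suppose that (2) holds. Then every isotropy submanifold other than $M$ has dimension at most 4. We claim that $n_p<n_q$ for every edge from $p$ to $q$. Let $w$ be the label of the edge, and let $Y$ be the component of $M^{\Z_w}$ that contains $p$ and $q$. Recall that $n_q^Y=n_p^Y+1$. If $Y=M$, the claim is clear. If not, then $\dim Y\le4$, so $p=m(Y)$ or $q=m'(Y)$. In either case, Lemma \ref{ltrans} with $Z=M$ gives $n_p-n_p^Y\le n_q-n_q^Y$. The claim follows.

Consequently, each edge that enters a vertex with $n_q\le j$ starts at a vertex with $n_p\le j-1$. Counting these edges gives $\sum_{i\le j}iN^i\le\sum_{i<j}(n-i)N^i$, that is,
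\[
jN^j\le\sum_{i=0}^{j-1}(n-2i)N^i .
\]
For $j\le n/2$, the coefficients $n-2i$ are positive. By induction on $j$,
\[
jN^j\le\sum_{i=0}^{j-1}(n-2i)\binom ni
=\sum_{i=0}^{j-1}\left((i+1)\binom n{i+1}-i\binom ni\right)=j\binom nj . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $r=|R|$. An irregular submanifold has positive dimension, so its minimum has a positive weight. Thus $m'(M)\notin R$, and $r+1\le\chi(M)$.

By \eqref{edelta}, each fixed point with $n_q\le n/2$ has $\delta(q)\le n/2$. Using $N^j=N^{n-j}$ and Lemma \ref{lsphere}, we conclude that
\[
\chi(M)\le 2\sum_{j=0}^{\lfloor n/2\rfloor}N^j\le 2\sum_{i=0}^{\lfloor n/2\rfloor}s_i\le 2(r+1)\sum_{i=0}^{\lfloor n/2\rfloor}\frac{n!}{(n-i)!}. \qedhere
\]
\end{proof}

\end{document}
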